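\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\di{\mathrm d}
\def\e{\mathrm e}

\begin{document}

\title[Equicontinuity by counting eigenvalues]{H\"older equicontinuity of the
integrated density of states by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Schenker's weak disorder bound for the integrated
density of states of a lattice operator $H_o+\lambda V$, under the original
hypotheses and with an explicit constant. The bound follows from one
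consequence of eigenvalue interlacing: an inequality $F(s)\le G(s+a)+b$ between
single site distribution functions is inherited by the integrated densities of
states. The Wegner estimate, on which the earlier proofs rely, is a special
case.
\end{abstract}
\maketitle

\section{Introduction}

Consider on $\ell^2(\Z^d)$ the random operator
\begin{equation*}
  H_\omega \ = \ H_o+\lambda V_\omega \; , \qquad \lambda\ge 0 \; ,
\end{equation*}
under two standing assumptions:
\begin{enumerate}
\item $V_\omega$ multiplies by independent random variables $\omega(x)$,
$x\in\Z^d$, all with the same bounded probability density $\rho$.
\item $H_o$ is bounded, self-adjoint, and commutes with lattice translations.
No further condition is placed on the decay of its matrix elements.
\end{enumerate}
The {\em integrated density of states} is the left continuous function
\begin{equation}\label{eq:ids}
  N_\lambda(E) \ = \ \E \ip{\delta_0}{P_{(-\infty,E)}(H_\omega)\delta_0} \; ,
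\end{equation}
denoted by $N_o(E)$ when $\lambda=0$. We write $M_q=(\E|\omega(0)|^q)^{1/q}$,
let $M_\infty$ be the essential supremum of $|\omega(0)|$, and put
$1/\infty=0$. Thus $M_\infty<\infty$ means that $\rho$ has compact support.

By Wegner's estimate \cite{Wegner}, $N_\lambda$ is Lipschitz with constant
$\norm{\rho}_\infty/\lambda$. Schenker \cite{Schenker} found a bound that
survives the limit $\lambda\to0$ at each {\em regular point}, that is, at each
energy $E$ admitting a finite $\Gamma(E)$ with
\begin{equation}\label{eq:regular}
  N_o(E+\delta)-N_o(E-\delta) \ \le \ \Gamma(E)\,\delta
  \qquad\text{for all } \delta\ge0 \; .
\end{equation}
The purpose of this note is to give a simpler proof of his main theorem.

\begin{thm}[{\cite[Theorem 1]{Schenker}}]\label{thm}
Let $2<q\le\infty$ and $M_q<\infty$. At a regular point $E$, and for every
$\lambda,\delta\ge0$,
\begin{equation}\label{eq:main}
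  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \ \Gamma(E)\,\delta \ + \
  C_q\,\lambda^{\frac13(1+\frac2q)}\,\delta^{\frac13(1-\frac2q)} \; .
\end{equation}
One may take
$C_q=2\,(\Gamma(E)M_q)^{\frac23}\norm{\rho}_\infty^{\frac13(1-\frac2q)}$.
\end{thm}

The same proof gives H\"older continuity uniformly in $\lambda$, and for this
any positive moment suffices.

\begin{cor}\label{cor}
Let $0<q\le\infty$ and $M_q<\infty$. At a regular point $E$,
\begin{equation*}
  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \ C\,\delta^{1/(2+\frac1q)}
\end{equation*}
for every $\lambda,\delta\ge0$, with $C$ depending only on $q$, $\rho$ and
$\Gamma(E)$.
\end{cor}

In ref.~\cite{Schenker}, Theorem \ref{thm} is proved by a Fourier transform on
$L^2(\R^{\Z^d}\times\Z^d)$ and a second order resolvent expansion in each
fibre. Another route to equicontinuity, through trace estimates, is due to
Combes, Hislop and Klopp \cite{CHK}; see also \cite[\S2]{HKS}. Fischer and
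Hasler \cite[\S3]{FH} recently shortened that route to one resolvent expansion
followed by Hilbert--Schmidt and Schatten norm inequalities, and obtained
Corollary \ref{cor} for $q\ge1$. Each of these arguments separates the spectrum
of $H_o$ near $E$ from the rest, treats the rest by perturbation theory, and
bounds the remainder by a separately proved estimate of Wegner type.

Here the separation and the expansion are dropped, and the Wegner estimate is
not assumed. The idea is easiest to see for $q=\infty$. The potential then
moves each finite volume eigenvalue by at most $\lambda M_\infty$, so the left
side of \eq{eq:main} exceeds $\Gamma(E)\delta$ by at most $O(\lambda)$. By
Wegner's estimate the excess is also at most $O(\delta/\lambda)$, and
\begin{equation*}
  \min\{\lambda,\ \delta/\lambda\} \ \le \
  \lambda^{\frac23}(\delta/\lambda)^{\frac13} \ = \
  \lambda^{\frac13}\delta^{\frac13} \; .
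\end{equation*}
For finite $q$, each site with a large potential changes an eigenvalue count by
at most one. The first bound becomes $O(\lambda^{q/(q+1)})$, and a weighted
geometric mean again gives exactly the exponents in \eq{eq:main}. Both bounds
come from a single comparison lemma, proved in \S\ref{sec:comparison}. We
compare the potential once with zero and once with itself plus a constant.

The tools are classical. Rank one interlacing is a standard step in proofs of
the Wegner estimate \cite[\S5.5]{Kirsch}, and Stollmann \cite{Stollmann}
obtained such estimates from monotonicity in each variable. Exchanging
distributions one variable at a time is Lindeberg's method. Truncation by norm
and rank inequalities is routine for random matrices \cite[Appendix A]{BS}, and
our lemma parallels the contraction properties of free convolution found by
Bercovici and Voiculescu \cite{BV}. For lattice operators the closest work is
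that of Shamis \cite{Shamis}. Sharpening a result of Hislop and Marx \cite{HM},
she used Ky Fan's inequalities to show that
$\widetilde N(E)\le N(E+a)+W/a$ for $a>0$, where $W$ is the Wasserstein
distance between two single site laws. What we add is the observation that one
comparison of this kind, made with distribution functions, yields all of
Theorem \ref{thm}.

The argument extends to {\em points of order $\alpha$}, where \eq{eq:regular}
holds with right side $\Gamma(E;\alpha)\,\delta^\alpha$.

\begin{thm}\label{thm:alpha}
Let $E$ be a point of order $\alpha\in(0,\infty)$, put
$K=\max\{1,2^{\alpha-1}\}\,\Gamma(E;\alpha)$, and let $M_q<\infty$. If
$2<q\le\infty$, then
\begin{equation}\label{eq:alpha}
  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \ K\delta^\alpha \ + \
  C\left[\lambda^{1+\frac2q}\,\delta^{1-\frac2q}\right]^{\frac{\alpha}{\alpha+2}} .
\end{equation}
If $0<q\le\infty$, then
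\begin{equation}\label{eq:alphacor}
  N_\lambda(E+\delta)-N_\lambda(E-\delta) \ \le \
  C\,\delta^{1/(1+\frac1\alpha+\frac1q)} \; .
\end{equation}
Both hold for every $\lambda,\delta\ge0$, with $C$ depending only on $q$,
$\alpha$, $\rho$ and $K$.
\end{thm}

These bounds correspond to Theorem 3 and Corollary 4 of ref.~\cite{Schenker}.
There \eq{eq:alpha} is stated with $\Gamma(E;\alpha)$ in place of $K$. The two
agree for $\alpha\le1$, while for $\alpha>q$ an example in \S\ref{sec:alpha}
shows that the coefficient has to be enlarged.

We do not improve the H\"older exponents, nor address the uniform Lipschitz
bound conjectured in ref.~\cite{Schenker}. For centered potentials with enough
moments, higher order expansions reach every exponent below $2/3$ \cite{FH}. A
further preprint \cite{FH2}, whose text was not available to us, concerns
Lipschitz equicontinuity.

\section{Distribution functions, interlacing, and a comparison lemma}
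\label{sec:comparison}

Let $v(x)$, $x\in\Z^d$, be independent with an arbitrary common distribution
function $F(s)=\Pr(v(0)<s)$, and write $\E_F$ for the expectation. Let $N_F$ be
the integrated density of states of $H=H_o+v$, defined as in \eq{eq:ids}. For a
cube $\Lambda\subset\Z^d$, let $H_\Lambda$ be the matrix
$(\ip{\delta_x}{H\delta_y})_{x,y\in\Lambda}$, and let $n_\Lambda(E)$ be the
number of its eigenvalues in $(-\infty,E)$, with multiplicity. We use the
familiar description
\begin{equation}\label{eq:limit}
  N_F(E) \ = \ \lim_{\Lambda\uparrow\Z^d}\frac{\E_F\, n_\Lambda(E)}{|\Lambda|}
  \qquad\text{at continuity points of } N_F \; .
\end{equation}
Its standard proof is recalled at the end of this section.

\begin{lem}\label{lem}
Let $F,G$ be distribution functions, $a\in\R$ and $b\ge0$. If
$F(s)\le G(s+a)+b$ for all $s\in\R$, then
\begin{equation*}
  N_F(E) \ \le \ N_G(E+a)+b \qquad\text{for all } E\in\R \; .
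\end{equation*}
\end{lem}

\begin{proof}
Subtracting the constant $a$ from a potential replaces $G$ by $G(\,\cdot+a)$
and $N_G$ by $N_G(\,\cdot+a)$. So we may assume $a=0$.

Fix $E$ and $\Lambda$, and freeze the potential at all sites but one,
$x\in\Lambda$. Raising $v(x)$ is a positive rank one perturbation of
$H_\Lambda$. By interlacing, $n_\Lambda(E)$ is non-increasing in $v(x)$ and
drops by at most one in total. Hence it is either constant or of the form
\begin{equation*}
  n_\Lambda(E) \ = \ k+\mathbf 1[\,v(x)<s\,] \; ,
\end{equation*}
with $k$ and $s$ determined by the frozen values. (The inequality is strict
because the eigenvalues are continuous in $v(x)$ and $(-\infty,E)$ is open.)
Changing the law of $v(x)$ from $G$ to $F$ therefore changes the mean of
$n_\Lambda(E)$ by $0$ or by $F(s)-G(s)\le b$, whatever the frozen values are.
Making this change at each site in turn gives, by independence,
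\begin{equation*}
  \E_F\, n_\Lambda(E) \ \le \ \E_G\, n_\Lambda(E)+b\,|\Lambda| \; .
\end{equation*}
By \eq{eq:limit} the claim holds for all but countably many $E$, and by left
continuity it holds for all $E$.
\end{proof}

\noindent{\bf Remark:} Equation (\ref{eq:limit}) is textbook material for the
usual models \cite{Kirsch}. We check that long range hopping and unbounded
potentials cause no difficulty. Let $P$ project onto $\ell^2(\Lambda)$, and put
$R=(H-z)^{-1}$ and $R_\Lambda=(H_\Lambda-z)^{-1}$ for $z\notin\R$. Then
$R_\Lambda-PRP=R_\Lambda PH_o(1-P)RP$, so by the Cauchy--Schwarz inequality
\begin{equation*}
  \abs{\frac{\tr(R_\Lambda-PRP)}{|\Lambda|}}^2 \ \le \
  \frac{1}{|\mathrm{Im}\, z|^4}\sum_{\xi\in\Z^d}
  \abs{\ip{\delta_0}{H_o\delta_\xi}}^2\,
  \frac{\#\{x\in\Lambda: x+\xi\notin\Lambda\}}{|\Lambda|} \; .
\end{equation*}
The right side does not involve $v$, and it tends to zero by dominated
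convergence because $H_o\delta_0\in\ell^2(\Z^d)$. By translation invariance,
$\E_F\tr PRP=|\Lambda|\int(E-z)^{-1}\di N_F(E)$. So the Stieltjes transforms of
the probability distributions $\E_F\, n_\Lambda/|\Lambda|$ converge to that of
$N_F$. This implies weak convergence, which is \eq{eq:limit}.

\section{Proofs}

All the bounds are immediate when $\delta=0$. When $\lambda=0$ they follow from
the hypothesis on $E$ and $0\le N_o\le1$. So let $\lambda,\delta>0$, and
abbreviate
\begin{equation*}
  m \ = \ N_\lambda(E+\delta)-N_\lambda(E-\delta) \; .
\end{equation*}

\subsection{Proof of Theorem \ref{thm}}
The single site distribution functions belonging to $N_\lambda$ and $N_o$ are
$F_\lambda(s)=\Pr(\lambda\omega(0)<s)$ and $F_o(s)=\mathbf 1[s>0]$. For any
$t>0$ they satisfy
\begin{align*}
  F_\lambda(s) \ &\le \ F_\lambda(s-2\delta)+2\norm{\rho}_\infty\delta/\lambda \; ,\\
  F_\lambda(s) \ &\le \ F_o(s+\lambda t)+\Pr(\omega(0)<-t) \; ,\\
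  F_o(s) \ &\le \ F_\lambda(s+\lambda t)+\Pr(\omega(0)>t) \; .
\end{align*}
By Lemma \ref{lem}, the same three inequalities hold with $N$ in place of $F$.
The first, at $s=E+\delta$, is Wegner's estimate
\begin{equation}\label{eq:wegner}
  m \ \le \ 2\norm{\rho}_\infty\delta/\lambda \; .
\end{equation}
The second at $s=E+\delta$ and the third at $s=E-\delta-\lambda t$ add up to
\begin{equation}\label{eq:free}
  m \ \le \ N_o(E+\delta+\lambda t)-N_o(E-\delta-\lambda t)
  +\Pr(|\omega(0)|>t) \; .
\end{equation}

Write $\Gamma=\Gamma(E)$ and $m=\Gamma\delta+2u$. We may assume $u>0$, since
otherwise \eq{eq:main} is clear. Take $t=M_q\,u^{-1/q}$. Then
$\Pr(|\omega(0)|>t)\le u$ by Markov's inequality; for $q=\infty$ this
probability is zero. So eqs.~(\ref{eq:free}) and (\ref{eq:regular}) give
$2u\le\Gamma\lambda t+u$. From this and \eq{eq:wegner},
\begin{equation*}
  u^{1+\frac1q} \ \le \ \Gamma M_q\,\lambda \qquad\text{and}\qquad
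  u \ \le \ \norm{\rho}_\infty\delta/\lambda \; .
\end{equation*}
Since $q>2$, it follows that
\begin{equation*}
  u^3 \ = \ \bigl(u^{1+\frac1q}\bigr)^2\,u^{1-\frac2q} \ \le \
  (\Gamma M_q)^2\norm{\rho}_\infty^{1-\frac2q}\,
  \lambda^{1+\frac2q}\,\delta^{1-\frac2q} \; .
\end{equation*}
Taking cube roots gives \eq{eq:main} with the stated constant. \qed

\subsection{Proof of Theorem \ref{thm:alpha} and Corollary \ref{cor}}
\label{sec:alpha}
Equations (\ref{eq:wegner}) and (\ref{eq:free}) hold at every energy, and
$\Gamma(E;\alpha)(\delta+\lambda t)^\alpha\le K\delta^\alpha+K(\lambda t)^\alpha$.
Write $m=K\delta^\alpha+2u$. If $u>0$, the choice $t=M_q\,u^{-1/q}$ gives
$u\le K(\lambda t)^\alpha$ as before. Thus
\begin{equation*}
  u^{\frac1\alpha+\frac1q} \ \le \ K^{\frac1\alpha}M_q\,\lambda
  \qquad\text{and}\qquad u \ \le \ \norm{\rho}_\infty\delta/\lambda \; .
\end{equation*}
For $q>2$, multiply the square of the first inequality by the second raised to
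the power $1-2/q$. This bounds $u^{1+2/\alpha}$ and proves \eq{eq:alpha}.

For any $q>0$, the product of the two inequalities is
\begin{equation*}
  u^{1/\beta} \ \le \ K^{\frac1\alpha}M_q\norm{\rho}_\infty\,\delta \; ,
  \qquad \frac1\beta \ = \ 1+\frac1\alpha+\frac1q \; .
\end{equation*}
As $m\le1$, we have $m\le\min\{1,K\delta^\alpha\}+2\max\{u,0\}$. Since
$\beta<\alpha$, the minimum is at most $K^{\beta/\alpha}\delta^\beta$. This
proves \eq{eq:alphacor}, and Corollary \ref{cor} is the case $\alpha=1$. \qed

\medskip
\noindent{\bf Remark:} For $2<q<\alpha$, one cannot replace $K$ by
$\Gamma(E;\alpha)$ in \eq{eq:alpha}. Let $d=1$ and let $H_o$ have symbol
$(k/2\pi)^{1/\alpha}$, $0\le k<2\pi$. Then $N_o(s)=s^\alpha$ on $[0,1]$, so
$\Gamma(0;\alpha)=1$ is admissible. Take $E=0$, $\delta=\frac12$ and
$\rho(\omega)=\e^{\omega+1}\mathbf 1[\omega<-1]$. For $0<\lambda<\frac12$,
Lemma \ref{lem} gives
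\begin{equation*}
  N_\lambda(\tfrac12) \ \ge \ N_o(\tfrac12+\lambda) \; , \qquad
  N_\lambda(-\tfrac12) \ \le \ \Pr(\lambda\omega(0)<-\tfrac12) \; .
\end{equation*}
Hence $m-\delta^\alpha\ge\alpha2^{1-\alpha}\lambda-\e^{1-1/(2\lambda)}$, whereas
the last term of \eq{eq:alpha} is $o(\lambda)$ as $\lambda\to0$.

\end{document}
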